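\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\title{A short proof that isomorphism of unit square graphs\\ can be decided in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 Neuen proved that isomorphism of unit square graphs, the intersection graphs of axis-parallel unit squares, can be decided in polynomial time.
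 His proof rests on a detailed structure theory for the neighborhoods of vertices and cliques.
 We give a short proof in which one eigenvalue estimate replaces this theory.
 A regular, non-complete induced subgraph in the neighborhood of a clique has a canonical eigenspace of bounded dimension.
 Projecting onto this space splits the subgraph, and by Jordan's theorem the symmetries of the pieces can be handled by the standard permutation group algorithms.
 Alternating this step with color refinement yields a stable partition into cliques.
 Sorting each clique by one coordinate then shows that the numbers of edges between the cliques determine the graph.
\end{abstract}

\section{Introduction}

No polynomial-time algorithm is known for the Graph Isomorphism Problem.
Babai solved it in quasipolynomial time \cite{Bab16}, and a recent preprint announces the bound $n^{O(\log n)}$ \cite{HJ26}.
Among the intersection graphs of geometric objects there are both easy and hard classes.
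Interval graphs have a linear-time isomorphism test \cite{LB79}, whereas intersection graphs of axis-parallel rectangles are as hard as general graphs \cite{Ueh08}.
For unit square graphs, where all rectangles are squares of side one, Neuen \cite{Neu16} gave a polynomial-time test.
Its input consists of two abstract graphs.
Recognizing the class is NP-hard \cite{Bre96}, so one cannot hope to begin by finding the squares.

Neuen's proof, which is the only one we know of, has two parts.
The first shows that the graph is determined by its quotient with respect to a suitable partition into cliques.
It is based on the relative positions of the maximal cliques in the plane.
The second computes such a partition, together with a tractable group containing the action of all automorphisms on it.
This part uses forbidden subgraph characterizations, the theory of proper circular arc graphs, the Weisfeiler-Leman algorithm on interval graphs and a long case analysis for neighborhoods of cliques.

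Here we reprove the theorem in full (Theorem \ref{thm:main}).
We keep the two-part plan and replace the arguments in both parts.
For the first part we show directly that two regularly joined cliques, sorted from left to right, are joined in consecutive complete blocks.
Maximal cliques play no role, and twins need not be removed.
For the second part let $X$ be a class of a stable partition that is adjacent to a clique but is not a clique itself.
Then $X$ contains a clique on a ninth of its vertices, and every vertex of $X$ misses at least a quarter of $X$.
These two facts force the least eigenvalue of the complement of $G[X]$ to have multiplicity at most $256$.
Its eigenspace turns $X$ into a point configuration of bounded dimension, and we split $X$ according to these points.
By Jordan's theorem the symmetry group of the configuration has an abelian normal subgroup of bounded index, which is all that the group algorithms need.
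The price for this shortcut is a much larger exponent in the running time.

Several ingredients come from earlier work.
The block pattern of Lemma \ref{la:two-cliques} and its consequence, Theorem \ref{thm:quotient}, appear in \cite{Neu16} under stronger hypotheses, and vertices with extreme coordinates are used there as well.
The exchange property in our proof of that lemma is the strong ordering of Spinrad, Brandst\"adt and Stewart \cite{SBS87}.
Carrying a permutation group through rounds of color refinement and splitting follows \cite{Pon89,Neu16,Neu22}.
Projecting vertices onto an eigenspace of bounded dimension and listing the isometries is the method of Babai, Grigoryev and Mount \cite{BGM82}.
It is also classical that small multiplicities restrict automorphism groups (see \cite{Bab95}).
Our eigenvalue estimate combines Hoffman's ratio bound (see \cite{Hae21}) with the usual trace argument.
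The new point is that a suitable eigenspace is available whenever color refinement stops short of a partition into cliques.

Section \ref{sec:prelim} states the general results that we cite, and Section \ref{sec:basic} records two geometric observations.
Section \ref{sec:local} treats partitions into cliques and Section \ref{sec:neighborhoods} contains the spectral argument.
The algorithm is assembled in Section \ref{sec:global}, and Section \ref{sec:discussion} comments on the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs and Partitions}

Graphs are finite and simple and may carry a vertex coloring $c$, which isomorphisms have to preserve.
For a graph $G=(V,E)$ we write $n=|V|$, $N(v)$ for the set of neighbors of $v$, and $G[X]$ for the subgraph induced by $X\subseteq V$.
A \emph{non-neighbor} of $v$ is a vertex outside $N(v)\cup\{v\}$.
We let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $xy\in E$.

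All partitions of $V$ in this paper have monochromatic classes, and $c(X)$ denotes the color of the class $X$.
A partition $\cP$ is a \emph{clique-partition} if every class is a clique.
It is \emph{stable} if, for all $X,Y\in\cP$, all vertices of $X$ have the same number of neighbors in $Y$.
It is \emph{canonical} if every automorphism of $G$ permutes its classes.
In that case $\Aut(G)^{\cP}\leq\Sym(\cP)$ denotes the group of these permutations.

\subsection{Group Theory}

Permutation groups are given by generators.
Any generating set can be reduced in polynomial time to one whose size is at most quadratic in the degree \cite{Ser03}, and we do so after every step.
Let $\Gamma_d$ be the class of finite groups whose non-abelian composition factors embed into the symmetric group $S_d$.
This class is closed under subgroups, homomorphic images and extensions, and hence under direct products (see \cite{Luk82,LM11}).
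We use two general results.

\begin{proposition}[Luks \cite{Luk82}; Babai, Cameron and P\'alfy \cite{BCP82}; Miller \cite{Mil83}]
 \label{prop:stabilizer}
 Fix $d$.
 Given a $\Gamma_d$-group $\Gamma\leq\Sym(\Omega)$ and an explicitly listed family $\mathcal{E}$ of subsets of $\Omega$, one can compute the group $\{\gamma\in\Gamma\mid\mathcal{E}^{\gamma}=\mathcal{E}\}$ in polynomial time.
\end{proposition}

This is Miller's hypergraph version of Luks' algorithm, in the form in which it is also used in \cite{Neu16}.
Cyclic composition factors of any order are allowed: the algorithm only needs a polynomial bound on the orders of the primitive groups in the class, and \cite{BCP82} supplies it.

We apply the proposition to functions $h\colon\Omega\to\Sigma$, on which $\Gamma$ acts by $h^{\gamma}(\omega^{\gamma})=h(\omega)$.
Such a function is a subset of $\Omega\times\Sigma$, where $\Gamma$ acts on the first component.
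So we can compute the stabilizer in $\Gamma$ of a set of functions, and in particular of a single function.

\begin{proposition}[Jordan \cite{Jor78}; see {\cite[\S36]{CR62}}]
 \label{prop:jordan}
 For every $m$ there is an integer $J(m)$ such that every finite subgroup of $\GL_m(\mathbb{C})$ has an abelian normal subgroup of index at most $J(m)$.
\end{proposition}

From now on let $d=J(256)$.
A group of order at most $d$ embeds into $S_d$.
Hence every finite group of linear maps of a real vector space of dimension at most $256$ belongs to $\Gamma_d$.

\section{Basic Properties}
\label{sec:basic}

Representing each square by its center leads to the following definition.

\begin{definition}
 A \emph{realization} of $G$ is a map $f=(f_1,f_2)\colon V\to\mathbb{R}^2$ such that distinct vertices $v,w$ are adjacent if and only if $|f_r(v)-f_r(w)|\leq 1$ for both $r\in\{1,2\}$.
 A graph that has a realization is a \emph{unit square graph}.
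\end{definition}

Realizations occur only in the proofs, never in the algorithm.

\begin{lemma}
 \label{la:basic}
 Let $X$ be a non-empty set of vertices of a unit square graph.
 \begin{enumerate}
  \item If there is a clique $Y$ in which every vertex of $X$ has a neighbor, then $X$ contains a clique of size at least $|X|/9$.
  \item There is a set $Z\subseteq X$ with $|Z|\leq 4$ such that every vertex of $X$ with a non-neighbor in $X$ has a non-neighbor in $Z$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Fix a realization $f$.
 The set $f(Y)$ lies in an axis-parallel square of side $1$, so $f(X)$ lies in one of side $3$.
 The latter is a union of nine squares of side $1$, and the vertices in each of these form a clique.

 For the second statement let $Z$ consist of a leftmost, a rightmost, a lowest and a highest vertex of $X$.
 If some vertex of $X$ lies more than $1$ to the left of $x$, then so does the leftmost one.
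 The same holds for the other three directions.
\end{proof}

\section{Local Structure}
\label{sec:local}

We first show that the edges between two cliques of a stable partition are determined by their number.

\begin{lemma}
 \label{la:two-cliques}
 Let $f$ be a realization of $G$, and let $X=\{x_1,\dots,x_s\}$ and $Y=\{y_1,\dots,y_t\}$ be disjoint cliques, each listed in non-decreasing order of $f_1$.
 Suppose that every vertex of $X$ has exactly $a\geq1$ neighbors in $Y$ and every vertex of $Y$ has exactly $b\geq 1$ neighbors in $X$.
 Then
 \[
  x_iy_j\in E \iff \lceil i/b\rceil=\lceil j/a\rceil .
 \]
\end{lemma}

\begin{proof}
 For $x,x'\in X$ and $y,y'\in Y$ we cannot have both $f_r(x)-f_r(y)>1$ and $f_r(y')-f_r(x')>1$.
 Indeed, the sum of the left-hand sides is at most $2$ because $X$ and $Y$ are cliques.
 So we may assume that $f_r(x)-f_r(y)\leq 1$ for all $x\in X$ and $y\in Y$:
 for $r=1$ exchange $X$ and $Y$ if necessary, and then for $r=2$ reflect the second coordinate if necessary.
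 Neither operation affects the statement.
 Now
 \begin{equation}
  \label{eq:dominance}
  xy\in E \iff f_1(y)\leq f_1(x)+1 \ \text{ and }\ f_2(y)\leq f_2(x)+1 .
 \end{equation}
 If $f(x)\leq f(x')$ in both coordinates, it follows that $N(x)\cap Y\subseteq N(x')\cap Y$, and these sets are equal because both have size $a$.
 In the same way $f(y)\leq f(y')$ implies $N(y)\cap X=N(y')\cap X$.

 \medskip\noindent
 \textit{Claim:} If $i\leq i'$, $j\leq j'$ and $x_iy_{j'},x_{i'}y_j\in E$, then $x_iy_j,x_{i'}y_{j'}\in E$.

 \medskip\noindent
 Write $x,x',y,y'$ for $x_i,x_{i'},y_j,y_{j'}$.
 Since $f_1(y)\leq f_1(y')\leq f_1(x)+1\leq f_1(x')+1$, all four pairs satisfy the first condition in \eqref{eq:dominance}.
 If $xy\notin E$, then $f_2(x)+1<f_2(y)\leq f_2(x')+1$.
 So $f(x)\leq f(x')$, although $y$ is adjacent to only one of $x,x'$.
 If $x'y'\notin E$, then $f_2(y)\leq f_2(x')+1<f_2(y')$.
 So $f(y)\leq f(y')$, although $x'$ is adjacent to only one of $y,y'$.
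 Both cases are impossible, which proves the claim.

 \medskip
 Every $y_j$ has a neighbor in $X$, so the claim with $i=1$ shows that the neighbors of $x_1$ in $Y$ form an initial segment.
 Thus they are $y_1,\dots,y_a$.
 Likewise the neighbors of $y_1$ in $X$ are $x_1,\dots,x_b$.
 By the claim with $i=j=1$, each of $x_1,\dots,x_b$ is adjacent to each of $y_1,\dots,y_a$.
 These vertices are incident with no further edges between $X$ and $Y$, so we can delete them and use induction.
\end{proof}

The \emph{quotient} of a partition $\cP$ is the function $q$ on $\cP\times\cP$ given by $q(X,Y)=(c(X),|X|,e(X,Y))$.

\begin{theorem}
 \label{thm:quotient}
 Let $\cP$ be a stable clique-partition of a unit square graph $G$.
 Then every $\delta\in\Sym(\cP)$ that preserves the quotient of $\cP$ is induced by an automorphism of $G$.
\end{theorem}

\begin{proof}
 Fix a realization $f$ and list each class in non-decreasing order of $f_1$.
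 For every $X\in\cP$ map the $i$-th vertex of $X$ to the $i$-th vertex of $X^{\delta}$.
 This is a color-preserving bijection that preserves adjacency within the classes.
 Let $X\neq Y$ be classes.
 The numbers $a=e(X,Y)/|X|$ and $b=e(X,Y)/|Y|$ are the same for $(X,Y)$ and for $(X^{\delta},Y^{\delta})$.
 If they are zero, neither pair is joined by an edge.
 Otherwise Lemma \ref{la:two-cliques} gives the same adjacency pattern for both pairs.
\end{proof}

\section{Neighborhoods}
\label{sec:neighborhoods}

We now split those classes next to a clique that are not yet cliques.
Let $G$ be a unit square graph.

\begin{definition}
 A set $X\subseteq V$ is \emph{splittable} if $G[X]$ is regular but not complete, and there is a clique in which every vertex of $X$ has a neighbor.
 For such a set let $M_X$ be the adjacency matrix of the complement of $G[X]$, let $\lambda_X$ be its least eigenvalue, and let $W_X\leq\mathbb{R}^X$ be the corresponding eigenspace.
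\end{definition}

\begin{lemma}
 \label{la:eigenspace}
 If $X$ is splittable, then $\dim W_X\leq 256$ and $W_X$ is orthogonal to the all-ones vector $\one$.
\end{lemma}

\begin{proof}
 Let $s=|X|$ and let $k\geq 1$ be the degree of the complement of $G[X]$.
 Every vertex of $X$ has a non-neighbor in $X$, so it is one of the $k$ non-neighbors of some vertex of the set $Z$ from Lemma \ref{la:basic}.
 Hence $s\leq 4k$.

 By the same lemma $X$ contains a clique $C$ of size $ps$ with $1/9\leq p<1$.
 Let $\one_C$ be its characteristic vector and put $u=\one_C-p\one$.
 From $\one_C^{T}M_X\one_C=0$ and $M_X\one=k\one$ we get $u^{T}M_Xu=-kp^2s$, while $u^{T}u=p(1-p)s$.
 Therefore
 \[
  \lambda_X\leq\frac{u^{T}M_Xu}{u^{T}u}=-\frac{kp}{1-p}\leq-\frac{k}{8}.
 \]
 In particular $\lambda_X\neq k$, so $W_X$ is orthogonal to $\one$.
 Finally, the squares of the eigenvalues sum to $\tr(M_X^2)=sk$, and thus
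 \[
  \frac{k^2}{64}\,\dim W_X\leq\lambda_X^2\dim W_X\leq sk\leq 4k^2. \qedhere
 \]
\end{proof}

For $x\in X$ let $\pi_X(x)$ be the orthogonal projection of the unit vector $\one_{\{x\}}$ onto $W_X$.
Grouping together the vertices with equal projections gives a partition $\cB_X$ of $X$ into \emph{blocks}, and each block comes with its own vector.
A \emph{congruence} from $X$ to $X'$ is a bijection $\cB_X\to\cB_{X'}$ that preserves the inner products of these vectors.

\begin{lemma}
 \label{la:blocks}
 Let $X$ and $X'$ be splittable.
 \begin{enumerate}
  \item \label{it:two} The set $X$ has at least two blocks.
  \item \label{it:iso} Every isomorphism from $G[X]$ to $G[X']$ induces a congruence from $X$ to $X'$.
  \item \label{it:group} The congruences from $X$ to itself form a $\Gamma_d$-group.
  \item \label{it:list} The blocks, and a list of all congruences from $X$ to $X'$, can be computed in polynomial time.
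 \end{enumerate}
\end{lemma}

\begin{proof}
 The vectors $\pi_X(x)$ span $W_X\neq\{0\}$.
 Their sum is the projection of $\one$, which is zero.
 So they are not all equal, which proves (\ref{it:two}).
 An isomorphism renames the coordinates in such a way that $M_X$ becomes $M_{X'}$, and hence $\pi_X$ becomes $\pi_{X'}$.
 This proves (\ref{it:iso}).
 Since the vectors of the blocks span the eigenspaces, every congruence extends uniquely to a linear isometry $W_X\to W_{X'}$.
 Thus (\ref{it:group}) follows from Lemma \ref{la:eigenspace} and Proposition \ref{prop:jordan}.

 For (\ref{it:list}) choose at most $256$ blocks whose vectors form a basis of $W_X$.
 There are at most $n^{256}$ ways to assign images in $\cB_{X'}$ to them.
 Each assignment defines a linear map, and we test whether this map induces a congruence.
 All of this can be done exactly.
 If $\mu$ is the minimal polynomial of $M_X$ and $g(z)=\mu(z)/(z-\lambda_X)$, then the vectors $\pi_X(x)$ are the columns of $g(M_X)/g(\lambda_X)$.
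 So we only need linear algebra in the number field $\mathbb{Q}(\lambda_X,\lambda_{X'})$ of degree at most $n^2$, which takes polynomial time by standard methods (see \cite{Lov86,Len92}).
\end{proof}

\section{Global Structure}
\label{sec:global}

The algorithm refines a canonical partition step by step and keeps an upper bound on the way in which automorphisms permute its classes.

\begin{definition}
 A \emph{bounding pair} for $G$ is a pair $(\cP,\Gamma)$ of a canonical partition $\cP$ and a $\Gamma_d$-group $\Gamma$ with $\Aut(G)^{\cP}\leq\Gamma\leq\Sym(\cP)$.
 To \emph{improve} it means to compute a bounding pair $(\cQ,\Delta)$ in which $\cQ$ is strictly finer than $\cP$.
\end{definition}

\subsection{Refinement}

If the partition is not stable, we perform one round of color refinement.

\begin{lemma}
 \label{la:refine}
 A bounding pair $(\cP,\Gamma)$ in which $\cP$ is not stable can be improved in polynomial time.
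\end{lemma}

\begin{proof}
 For $v\in V$ define a function $h_v$ on $\cP$ by $h_v(X)=(|\{v\}\cap X|,|N(v)\cap X|)$.
 Let $\cQ$ be the partition of $V$ according to these functions.
 It is strictly finer than $\cP$.
 Using Proposition \ref{prop:stabilizer}, compute the stabilizer $\Gamma'\leq\Gamma$ of the set $\{h_v\mid v\in V\}$.
 The elements of this set correspond to the classes of $\cQ$, so $\Gamma'$ induces a group $\Delta\leq\Sym(\cQ)$.
 As a homomorphic image of $\Gamma'$, it lies in $\Gamma_d$.
 Every $\alpha\in\Aut(G)$, acting on $\cP$, maps $h_v$ to $h_{v^{\alpha}}$.
 Hence $\cQ$ is canonical, $\Aut(G)^{\cP}\leq\Gamma'$ and $\Aut(G)^{\cQ}\leq\Delta$.
\end{proof}

\subsection{Splitting}

If the partition is stable, we turn to the eigenspaces.

\begin{lemma}
 \label{la:split}
 Let $(\cP,\Gamma)$ be a bounding pair for a unit square graph $G$ such that every connected component of $G$ contains a class of size one.
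 If $\cP$ is stable but not a clique-partition, then the pair can be improved in polynomial time.
\end{lemma}

\begin{proof}
 Call a class \emph{active} if it is not a clique but is joined by an edge to a class that is a clique.
 There is a path from a class of size one to a class that is not a clique, and the first non-clique class that it enters is active.
 By stability every active class $X$ is splittable, so its blocks $\cB_X$ are defined.
 For every other class $X$ put $\cB_X=\{X\}$, give this block the zero vector, and define congruences as before.
 Let $\cQ=\bigcup_{X\in\cP}\cB_X$.
 By Lemma \ref{la:blocks}(\ref{it:two}) this partition is strictly finer than $\cP$.

 Let $\Delta$ be the group of all $\delta\in\Sym(\cQ)$ for which there is some $\gamma\in\Gamma$ such that, for every $X\in\cP$, the restriction of $\delta$ to $\cB_X$ is a congruence from $X$ to $X^{\gamma}$.
 Automorphisms of $G$ permute the active classes.
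 So by Lemma \ref{la:blocks}(\ref{it:iso}) the partition $\cQ$ is canonical and $\Aut(G)^{\cQ}\leq\Delta$.

 The map $\delta\mapsto\gamma$ is a homomorphism from $\Delta$ to $\Gamma$.
 Its kernel is the direct product, over all $X\in\cP$, of the groups of congruences from $X$ to itself.
 Hence $\Delta\in\Gamma_d$ by Lemma \ref{la:blocks}(\ref{it:group}).
 Its image is the stabilizer in $\Gamma$ of the function that assigns to each class its congruence type.
 We compute this stabilizer using Lemma \ref{la:blocks}(\ref{it:list}) and Proposition \ref{prop:stabilizer}, and lift each generator $\gamma$ by choosing a congruence from $X$ to $X^{\gamma}$ for every $X$.
 These lifts and the elements of the direct factors of the kernel generate $\Delta$.
\end{proof}

\subsection{The isomorphism test}

\begin{theorem}
 \label{thm:main}
 There is a deterministic polynomial-time algorithm that decides whether two given unit square graphs, with or without vertex colors, are isomorphic.
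\end{theorem}

\begin{proof}
 Connected components can be compared pairwise, so let the input graphs $G_1$ and $G_2$ be connected.
 Fix a vertex $v_1$ of $G_1$.
 It suffices to decide, for each vertex $v_2$ of $G_2$ with the same color, whether some isomorphism maps $v_1$ to $v_2$.
 Let $G$ be the disjoint union of $G_1$ and $G_2$, with $v_1$ and $v_2$ recolored by one common new color.
 Placing two realizations far apart shows that $G$ is a unit square graph.
 We have to decide whether some automorphism of $G$ exchanges $v_1$ and $v_2$.

 Let $\cP$ consist of $\{v_1\}$, $\{v_2\}$ and the remaining color classes, and let $\Gamma$ be generated by the transposition of $\{v_1\}$ and $\{v_2\}$.
 This is a bounding pair.
 Improve it by Lemmas \ref{la:refine} and \ref{la:split} until $\cP$ is a stable clique-partition.
 The classes $\{v_1\}$ and $\{v_2\}$ persist, so one of the lemmas always applies, and there are fewer than $n$ steps.

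 Finally let $\Gamma$ act on $\cP\times\cP$, and compute the stabilizer of the quotient of $\cP$ by Proposition \ref{prop:stabilizer}.
 This group contains $\Aut(G)^{\cP}$, and by Theorem \ref{thm:quotient} it equals $\Aut(G)^{\cP}$.
 So the answer is positive if and only if one of its generators moves $\{v_1\}$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have made no attempt to keep the constants small.
The structure theory of \cite{Neu16} shows that the groups acting on the clique-partition can be taken from $\Gamma_8$.
Our argument proves the polynomial time bound but does not recover this constant.

The proof also isolates the role of the plane.
For realizations in $\mathbb{R}^D$ with the maximum norm, the numbers $9$ and $4$ in Lemma \ref{la:basic} become $3^D$ and $2D$, and Lemma \ref{la:eigenspace} holds with the bound $2D(3^D-1)^2$.
So for fixed $D$ the algorithm still reaches a stable clique-partition, and only Section \ref{sec:local} needs $D=2$.
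For $D=4$ three colored cliques already encode any bipartite graph with sides $u_1,\dots,u_m$ and $w_1,\dots,w_m$.
To see this, place $u_i$ at $(1+\frac im,1-\frac im,0,0)$, place $w_j$ at $(0,0,1+\frac jm,1-\frac jm)$, and place each edge $u_iw_j$ at $\frac1m(i,-i,j,-j)$.
Then adjacency between different cliques is exactly incidence.
Thus the colored problem in dimension four is as hard as general graph isomorphism.
We do not know what happens in dimension three.

For unit disk graphs the second part of Lemma \ref{la:basic} fails.
An even number of equally spaced points on a circle of diameter slightly greater than one realize the complement of a perfect matching, and there the eigenspace has unbounded dimension.
An isomorphism test for unit disk graphs would have to treat such classes by other means.

\begin{thebibliography}{99}
\small

\bibitem{Bab95}
L.~Babai.
Automorphism groups, isomorphism, reconstruction.
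In \emph{Handbook of Combinatorics}, vol.~2, pages 1447--1540. Elsevier, 1995.

\bibitem{Bab16}
L.~Babai.
Graph isomorphism in quasipolynomial time.
In \emph{Proc.\ 48th STOC}, pages 684--697, 2016.

\bibitem{BCP82}
L.~Babai, P.~J. Cameron and P.~P. P\'alfy.
On the orders of primitive groups with restricted nonabelian composition factors.
\emph{J. Algebra}, 79:161--168, 1982.

\bibitem{BGM82}
L.~Babai, D.~Yu. Grigoryev and D.~M. Mount.
Isomorphism of graphs with bounded eigenvalue multiplicity.
In \emph{Proc.\ 14th STOC}, pages 310--324, 1982.

\bibitem{Bre96}
H.~Breu.
\emph{Algorithmic Aspects of Constrained Unit Disk Graphs}.
PhD thesis, University of British Columbia, 1996.

\bibitem{CR62}
C.~W. Curtis and I.~Reiner.
\emph{Representation Theory of Finite Groups and Associative Algebras}.
Interscience, 1962.

\bibitem{Hae21}
W.~H. Haemers.
Hoffman's ratio bound.
\emph{Linear Algebra Appl.}, 617:215--219, 2021.

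\bibitem{HJ26}
M.~Hajiaghayi and M.~JafariRaviz.
Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions.
arXiv:2611.01399, 2026.

\bibitem{Jor78}
C.~Jordan.
M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique.
\emph{J. Reine Angew. Math.}, 84:89--215, 1878.

\bibitem{Len92}
H.~W. Lenstra, Jr.
Algorithms in algebraic number theory.
\emph{Bull. Amer. Math. Soc.}, 26:211--244, 1992.

\bibitem{Lov86}
L.~Lov\'asz.
\emph{An Algorithmic Theory of Numbers, Graphs and Convexity}.
SIAM, 1986.

\bibitem{LB79}
G.~S. Lueker and K.~S. Booth.
A linear time algorithm for deciding interval graph isomorphism.
\emph{J. ACM}, 26:183--195, 1979.

\bibitem{Luk82}
E.~M. Luks.
Isomorphism of graphs of bounded valence can be tested in polynomial time.
\emph{J. Comput. System Sci.}, 25:42--65, 1982.

\bibitem{LM11}
E.~M. Luks and T.~Miyazaki.
Polynomial-time normalizers.
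\emph{Discrete Math. Theor. Comput. Sci.}, 13(4):61--96, 2011.

\bibitem{Mil83}
G.~L. Miller.
Isomorphism of graphs which are pairwise $k$-separable.
\emph{Information and Control}, 56:21--33, 1983.

\bibitem{Neu16}
D.~Neuen.
Graph isomorphism for unit square graphs.
In \emph{Proc.\ 24th ESA}, 2016. Full version: arXiv:1602.08371.

\bibitem{Neu22}
D.~Neuen.
Hypergraph isomorphism for groups with restricted composition factors.
\emph{ACM Trans. Algorithms}, 18(3), 2022. arXiv:2002.06997.

\bibitem{Pon89}
I.~N. Ponomarenko.
The isomorphism problem for classes of graphs.
\emph{Dokl. Akad. Nauk SSSR}, 304:552--556, 1989.

\bibitem{Ser03}
\'A.~Seress.
\emph{Permutation Group Algorithms}.
Cambridge University Press, 2003.

\bibitem{SBS87}
J.~Spinrad, A.~Brandst\"adt and L.~Stewart.
Bipartite permutation graphs.
\emph{Discrete Appl. Math.}, 18:279--292, 1987.

\bibitem{Ueh08}
R.~Uehara.
Simple geometrical intersection graphs.
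In \emph{Proc.\ 2nd WALCOM}, pages 25--33, 2008.

\end{thebibliography}

\end{document}
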